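\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\def\G{\Gamma}
\def\e{\varepsilon}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\SM{\mathrm{SMALL}}
\def\LOW{\mathrm{LOW}}
\def\val{\mathrm{val}}
\def\Po{\mathrm{Po}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On hitting times for Hamilton cycles in hosts below the Dirac bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reveal the edges of an $n$-vertex host graph $\G$ one at a time, in uniformly random order. Johansson proved that if $\delta(\G)\ge(1/2+\e)n$, then with high probability\footnote{That is, with probability tending to $1$ as $n\to\infty$. We abbreviate this to {\em whp}.} the edge which raises the minimum degree to two also creates a Hamilton cycle. We prove the same for every host whose Bondy--Chv\'atal $(n+k)$-closure is complete, where $k=(\gamma+\e)n/\log n$ and $\gamma=2.0415\ldots$ is the constant of the mean field travelling salesman problem. The constant $\gamma$ is best possible.

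We also find the optimal slack in a P\'osa-type degree condition, and the optimal order of resilience that forces the two hitting times to agree. All three results rest on a theorem for arbitrary hosts of minimum degree at least $n^{0.999}$: whp, on reaching minimum degree two, the process is Hamiltonian unless two large sets nearly violate the condition for a $2$-factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\G=(V,E)$ be a graph on $n$ vertices. Order its edges uniformly at random, and let $\G_t$ be the spanning subgraph formed by the first $t$ of them. Set
\begin{align*}
\tau_2&=\min\{t:\delta(\G_t)\ge2\},\\
\tau_H&=\min\{t:\G_t\text{ is Hamiltonian}\},
\end{align*}
so that $\tau_2\le\tau_H$. For $\G=K_n$ equality holds whp, by Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and Bollob\'as \cite{Bol}. Johansson \cite{Joh} extended this to all hosts with $\delta(\G)\ge\beta n$, where $\beta>1/2$ is constant. His hypothesis is Dirac's condition with linear slack. We replace Dirac's condition by a much weaker one, and determine how much slack is then needed.

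The {\em $(n+k)$-closure} of $\G$ is obtained by joining two nonadjacent vertices whose current degrees sum to at least $n+k$, and repeating this for as long as possible. Bondy and Chv\'atal \cite{BC} showed that a graph with complete $n$-closure is Hamiltonian, which contains the theorems of Dirac, Ore, P\'osa and Chv\'atal. Let
\begin{equation}\label{eq:gamma}
h(t)=(2+t)e^{-t},\qquad \gamma=\frac12\int_0^\infty\varphi(t)\,dt=2.0415\ldots,
\end{equation}
where $\varphi(t)>0$ is defined for $t>0$ by $h(t)+h(\varphi(t))=2$.

\begin{theorem}\label{thm:closure}
Let $\e>0$ be constant.
\begin{enumerate}[(a)]
\item If $k\ge(\gamma+\e)n/\log n$ and the $(n+k)$-closure of $\G$ is complete, then $\tau_H=\tau_2$ whp.
\item If $0\le k\le(\gamma-\e)n/\log n$, then there are hosts with complete $(n+k)$-closure and minimum degree $(1/2-o(1))n$ for which $\tau_H>\tau_2$ whp.
\end{enumerate}
\end{theorem}

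Johansson's theorem follows by taking $k=(2\beta-1)n$. The hosts in (a) may be very irregular, with minimum degree of order $n/\log n$. The number $\gamma$ is known as the limiting length of the shortest tour in $K_n$ with independent uniform $[0,1]$ edge lengths; this was predicted by Krauth and M\'ezard \cite{KM} and proved by W\"astlund \cite{Was}. We use only the formula \eqref{eq:gamma}.

Let $d_1\le\dots\le d_n$ be the degrees of $\G$. Each of the next two conditions makes the $(n+k)$-closure complete \cite{BC}.

\begin{corollary}\label{cor:chv}
Let $k\ge(\gamma+\e)n/\log n$ be an integer with $k\le n-3$. Then $\tau_H=\tau_2$ whp if $d(u)+d(v)\ge n+k$ for all nonadjacent $u\ne v$. The same holds if $d_i>i+k$ or $d_{n-i-k}\ge n-i$ for every $i<(n-k)/2$.
\end{corollary}

Krivelevich, Lee and Sudakov \cite{KLS} showed that a host with $\delta(\G)\ge n/2$ whp stays Hamiltonian when its edges are retained with probability $C\log n/n$. Alon and Krivelevich \cite{AK} extended Johansson's theorem to any constant number of edge-disjoint Hamilton cycles. They also treated some pseudorandom hosts, and hosts of linear minimum degree in which any two large sets are densely joined. Further hitting time theorems were proved by Johansson \cite{Joh2} for weighted hosts with small nontrivial eigenvalues, by Chen, Chen, Im and Wang \cite{CCIW} for $(n,d,\lambda)$-graphs with $d/\lambda$ at least a large constant, and by Wang \cite{Wang} for bipartite hosts of large minimum degree. Degree sequence conditions appear in the resilience theorem of Condon et al.\ \cite{CEKKO} and in the threshold results of Joos, Lang and Sanhueza-Matamala \cite{JLS}.

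Under a condition of P\'osa's type, half of the slack in Theorem~\ref{thm:closure} is enough.

\begin{theorem}\label{thm:posa}
Let $1/2<\beta<1$ and $\e>0$ be constants. If $k\ge(\gamma/2+\e)n/\log n$ and $d_i\ge\min\{i+k,\beta n\}$ for all $i$, then $\tau_H=\tau_2$ whp. The constant $\gamma/2$ cannot be lowered.
\end{theorem}

Thus the best constant for the second condition of Corollary~\ref{cor:chv} lies between $\gamma/2$ and $\gamma$. We do not determine it.

Degree conditions can also be dispensed with. Call $\G$ {\em $k$-resilient} if it remains Hamiltonian whenever we delete at most $k$ vertices together with the edges of a subgraph of maximum degree at most $k$.

\begin{theorem}\label{thm:res}
There is a constant $C$ such that $\tau_H=\tau_2$ whp for every $k$-resilient host of average degree $\bar d$ with $k\log n\ge C\bar d\log(n/k)$. In particular $k\ge Cn\log\log n/\log n$ always suffices. This last statement is false with $1/100$ in place of $C$.
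\end{theorem}

These theorems have a common source. For a graph $G$ and sets $S,U\subseteq V(G)$, which may overlap, let $e_G(S,U)$ be the number of adjacent ordered pairs in $S\times U$, and put
$$
\Psi_G(S,U)=2|S|+2|U|-2|V(G)|-e_G(S,U).
$$
If $G$ has a $2$-factor, then counting its edges at $S$ gives $\Psi_G(S,U)\le0$. Given a constant $c>0$, we call $(S,U)$ a {\em barrier} in the $n$-vertex graph $G$ if
$$
|S|,|U|\ge n^{1-4c}\qquad\text{and}\qquad\Psi_G(S,U)\ge-n^{1-10c}.
$$

\begin{theorem}\label{thm:barrier}
Let $0<c\le1/1000$ be constant, and let $\G$ be any graph with $\delta(\G)\ge n^{1-c}$. Then whp $\G_{\tau_2}$ is Hamiltonian or has a barrier.
\end{theorem}

Section~\ref{sec:model} describes the model, and Section~\ref{sec:rot} two deterministic tools. Theorem~\ref{thm:barrier} is proved in Section~\ref{sec:main}. Section~\ref{sec:barriers} reduces the absence of barriers to an inequality for the host. In Section~\ref{sec:apps} we verify that inequality in each of the three settings, and give the extremal constructions.

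Logarithms are natural and $n$ is always large. We write $d(v)$ and $N(v)$ for the degree and neighbourhood of $v$ in $\G$, and $d_G(v,U)$ for the number of neighbours of $v$ in $U$ in a graph $G$. The set $N_G(R)$ consists of the vertices outside $R$ with a neighbour in $R$.

\section{The random graph model}\label{sec:model}

Fix $0<c\le1/1000$, set $L=n^c$, and assume $\delta(\G)\ge n/L$. Give the edges of $\G$ independent uniform labels in $[0,1]$, and let $G_p$ consist of the edges with label at most $p$. Then $\G_{\tau_2}=G_{p^*}$, where $p^*$ is the least $p$ with $\delta(G_p)\ge2$. Put
$$
s=\frac n{L^{10}},\qquad q=\frac1{nL^{11}},\qquad p_+=\frac{L^2}n,
$$
and define $p_-$ by $\sum_ve^{-p_-d(v)}=L$. Jensen's inequality and the bound on $\delta(\G)$ give
\begin{equation}\label{eq:pminus}
\frac{(1-c)\log n}{\bar d}\le p_-\le\frac{L\log n}n .
\end{equation}
Let $\LOW$ be the set of $v$ with $p_-d(v)<\frac12\log n$. The definition of $p_-$ gives $|\LOW|\le L\sqrt n$. Let $\SM$ be the set of vertices of degree less than $(\log n)/100$ in $G_{p_-}$.

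\begin{lemma}\label{lem:typical}
Whp the following hold.
\begin{enumerate}[(a)]
\item $p_-+q<p^*\le p_+$.
\item $|\SM|\le n^{0.1}$.
\item For all $W,T\subseteq V$, if each vertex of $W$ has at least $(\log n)/200$ neighbours in $T$ in $G_{p_+}$, then $|T|\ge\min\{100|W|,n/(2L^3)\}$.
\item In $G_{p_+}$, distinct vertices of $\SM$ are at distance at least $5$, and none of them lies on a cycle of length $3$ or $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $p=p_-+q$, the expected number of isolated vertices of $G_p$ is $(1+o(1))L$. The probability that two given vertices are isolated is at most $1/(1-p)$ times the product of the two individual probabilities. So whp there is an isolated vertex, by Chebyshev's inequality. In $G_{p_+}$, each vertex has degree less than two with probability $e^{-\Omega(L)}$.

(b), (d) Ignore up to four edges of $\G$ at $v$, and let $D$ count the other edges of $G_{p_-}$ at $v$. Markov's inequality for $e^{-3D}$ gives
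$$
\Pr\{D<(\log n)/100\}\le z_v:=2n^{0.03}e^{-0.95p_-d(v)}.
$$
By H\"older's inequality $\sum_vz_v\le2n^{0.08}L\le n^{0.09}$, which gives (b). The expected number of paths and cycles violating (d) is at most $\sum_{j=1}^4n^{j-1}p_+^j(n^{0.18}+n^{0.09})=o(1)$.

(c) The probability that some set of $w\le n/L^3$ vertices spans at least $4w$ edges is at most
$$
\sum_w\Big(\frac{en}w(wp_+)^4\Big)^w\le\sum_{w\ge1}(e/L)^w=o(1).
$$
If $W,T$ violate (c), then $T$ together with $\lfloor|T|/100\rfloor+1$ vertices of $W$ is such a set.
\end{proof}

\section{Rotations and absorbers}\label{sec:rot}

Call a graph $G$ on $V$ {\em expanding} if every $R$ with $|R|\le n/L^4$ has $|N_G(R)|\ge2|R|$, and has $|N_G(R)|\ge4|R|$ if also $|R|\ge2n^{0.1}$.

\begin{lemma}\label{lem:expand}
On the event of Lemma~\ref{lem:typical}, every graph $G_{p_-}\subseteq G\subseteq G_{p_+}$ with $\delta(G)\ge2$ is expanding.
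\end{lemma}

\begin{proof}
Let $Z=\SM\cup N_G(\SM)$, $R_1=R\cap\SM$ and $R_2=R\setminus\SM$. By (d), the set $R_1$ has at least $2|R_1|$ neighbours in $Z\setminus\SM$, and each vertex of $R_2$ has at most one neighbour in $Z$. By (c), at least $100|R_2|$ vertices outside $Z$ have a neighbour in $R_2$. Hence $|N_G(R)|\ge2|R_1|+99|R_2|$, and (b) completes the proof.
\end{proof}

The next lemma is P\'osa's argument \cite{Posa}, with a count of the rotations used. We write $K_V$ for the complete graph on $V$.

\begin{lemma}\label{lem:rotate}
Let $G$ be expanding and let $P$ be a Hamilton path of $K_V$. For at least $n^2/L^8$ ordered pairs $(x,y)$, there is a Hamilton path $P_{xy}$ from $x$ to $y$ obtained by replacing at most $6n^{0.1}$ edges of $P$ with edges of $G$.
\end{lemma}

\begin{proof}
Fix the first vertex of $P$. A rotation of a path with last vertex $x$ adds an edge $xz\in G$ and deletes the edge from $z$ to its successor, which becomes the last vertex. Let $R_t$ be the set of last vertices reachable by at most $t$ rotations.

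Suppose $z\notin R_t$ is adjacent in $G$ to $x\in R_t$. If an edge of $P$ at $z$ was deleted on the way to $x$, then its other end is in $R_t$. If not, the current successor of $z$ is a neighbour of $z$ on $P$, and it lies in $R_{t+1}$. In both cases $z$ is adjacent on $P$ to a vertex of $R_{t+1}$. As $R_{t+1}$ contains an end of $P$, we get $|N_G(R_t)|\le2|R_{t+1}|-1$.

So, until it exceeds $n/L^4$, the size of $R_t$ increases at every step, and doubles at every step once it is at least $2n^{0.1}$. This takes at most $3n^{0.1}$ steps. Now fix each last vertex so obtained, and rotate the other end.
\end{proof}

We use an absorbing gadget of a standard kind; see K\"uhn and Osthus \cite{KO} and Montgomery \cite{Mon}. An {\em absorber} for $(a,b)$ consists of
\begin{itemize}
\item a path $Q$ from $a$ to $b$;
\item a path $a,v_1,\dots,v_{2r},b$ with $r\ge1$, internally disjoint from $Q$;
\item for $2\le j\le r$, a path $R_j$ (a {\em rung}) from $v_j$ to $w_j:=v_{2r+2-j}$, whose interior avoids all the other paths.
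\end{itemize}
Its {\em long path} and its {\em short path} are
\begin{gather*}
v_1,\,a,\,Q,\,b,\,w_2,\,R_2,\,v_2,\,v_3,\,R_3,\,w_3,\,w_4,\dots,v_{r+1},\\
v_1,\,v_2,\,R_2,\,w_2,\,w_3,\,R_3,\,v_3,\,v_4,\dots,v_{r+1}.
\end{gather*}
Each crosses the rungs in order, in alternating directions, and then steps to $v_{r+1}$. (For $r=1$ they are $v_1aQbv_2$ and $v_1v_2$.) The two paths have the same ends. The long one covers the whole absorber, and the short one misses exactly $V(Q)$.

\section{Proof of Theorem \ref{thm:barrier}}\label{sec:main}

Let $m=\lfloor n/L^{31}\rfloor$. Fix distinct vertices $a_1,b_1,\dots,a_m,b_m$, called {\em terminals}, such that
\begin{equation}\label{eq:terminals}
|\{i:a_i\in N(x),\ b_i\in N(y)\}|\ge\frac m{2L^2}\qquad\text{for all }x,y\in V.
\end{equation}
A random choice works by Chernoff's bound, since each index is counted with conditional probability at least $0.9/L^2$.

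The {\em grid} is the set of numbers $p_-+jq\le p_+$ with $j\ge0$ an integer. It has $O(L^{13})$ points. Call a graph $G$ on $V$ {\em sound} if $\Psi_G(S,U)<-s/2$ whenever $|S|,|U|\ge n/L^4$. The following lemma is proved in Section~\ref{sec:structure}.

\begin{lemma}\label{lem:structure}
Whp the following holds for each grid point $p$ at which $G_p$ is sound. The graph $G_p$ contains vertex-disjoint absorbers for all but at most $n^{0.2}$ of the pairs $(a_i,b_i)$, and some Hamilton cycle $C_0$ of $K_V$ contains all their long paths and has at most $2n^{0.6}$ edges outside $G_p$.
\end{lemma}

We first deduce the theorem. Fix a grid point $p$. Condition on a graph $G=G_p$ for which such absorbers and such a cycle $C_0$ exist, and fix them. We may couple so that $G_{p+q}$ contains a {\em red} graph in which each edge of $\G$ appears independently with probability $q$.

A {\em state} is a pair $(P,E')$, where $P$ is a Hamilton path of $K_V$ with at most $n^{0.75}$ edges outside $C_0$, and $E'$ is a set of at most $2n^{0.1}$ edges such that $G\cup E'$ is expanding. There are at most $\exp(n^{0.8})$ states. For a given state, take the paths $P_{xy}$ that Lemma~\ref{lem:rotate} provides for $G\cup E'$. For each index $i$ with an absorber, let $\mathcal P_i$ be the set of those pairs $(x,y)$ such that neither $x$ nor $y$ is a terminal, $xa_i,yb_i\in E$, and $P_{xy}$ contains the long path of absorber $i$. Each $P_{xy}$ misses $O(n^{0.75})$ edges of $C_0$, so \eqref{eq:terminals} gives
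$$
\sum_i|\mathcal P_i|\ge\frac{n^2}{2L^8}\cdot\frac m{4L^2}.
$$
Say that $i$ {\em succeeds} if $xa_i$ and $yb_i$ are both red for some $(x,y)\in\mathcal P_i$. This depends only on the edges from $\{a_i,b_i\}$ to non-terminals, so different indices succeed independently. By considering the outcomes in which exactly two of these edges are red, we see that $i$ succeeds with probability at least $|\mathcal P_i|q^2(1-q)^{2n}\ge|\mathcal P_i|q^2/2$. The probability that no index succeeds is therefore at most
$$
\exp\Big(-\frac{q^2n^2m}{16L^{10}}\Big)=\exp\big(-\Omega(n/L^{63})\big)\le\exp(-n^{0.9}).
$$
So whp every state, at every grid point, has a successful index. Given one, replace the long path of absorber $i$ in $P_{xy}$ by its short path, and add the path $x,a_i,Q,b_i,y$. The result is a Hamilton cycle of $K_V$ contained in $P\cup E'\cup G_{p+q}$. The absorbers constructed below have $O(L^{20})$ edges each, so this cycle has $O(n^{0.1})$ edges outside $P$.

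Whp each interval $(p,p+2q]$, with $p$ in the grid, contains at most $s/4$ labels. Assume this, the event of Lemma~\ref{lem:typical}, and the events above. Suppose $G_{p^*}$ has no barrier, and take the grid point $p$ with $p+q\le p^*<p+2q$. Then $G_p$ is sound. Let $E'$ consist of two edges of $G_{p^*}$ at each vertex of $\SM$. By Lemma~\ref{lem:expand}, $G_p\cup E'$ is expanding.

Start with $C_0$. As long as the current cycle has an edge outside $G_{p^*}$, delete that edge to obtain a path $P$, and use the state $(P,E')$ to form a new Hamilton cycle. Each round lowers the number of edges outside $G_{p^*}$. There are thus at most $2n^{0.6}$ rounds, which introduce $O(n^{0.7})$ edges in total, so $(P,E')$ is indeed always a state. We finish with a Hamilton cycle of $G_{p^*}$. \qed

\subsection{Linear forests}\label{sec:forests}

For a graph $G$, let $\nu^*(G)$ be the maximum of $\sum_ex_e$ over all $x:E(G)\to\{0,\frac12,1\}$ whose {\em load} $\sum_{e\ni v}x_e$ is at most $2$ at every vertex $v$. Let $\nu(G)$ be the same maximum over $\{0,1\}$-valued $x$, and let $\lambda(G)$ be the largest number of edges in a union of vertex-disjoint paths. The next lemma, which holds for every host, shows that these are close in a random subgraph.

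\begin{lemma}\label{lem:forest}
Let $G=G_p$ with $0<p\le1/2$. Let $W=W(G)\subseteq V$ satisfy $W(G-e)=W(G)$ for every edge $e$ of $G-W$. Then
$$
\E\big[\nu^*(G-W)-\lambda(G-W)\big]\le5n\sqrt p .
$$
\end{lemma}

\begin{proof}
Fix $u\in\{\frac12,1\}$. Mark each vertex independently with probability $\sqrt p$, and let $M$ be the marked set. Consider the vectors in $\{0,u,1\}^E$ that are supported on $G-W$ and have load at most $2-u\1_M(v)$ at each $v$. Order them by total weight, breaking ties lexicographically, and let $x=x(G,M)$ be the greatest. Note that this order is invariant under translation. The marks lower the maximum weight by at most $u|M|$. Let $K$ be the graph of edges with $x_e=u$.

We claim that the expected number of components of $K$ that are cycles is at most $2n\sqrt p$. At most $|M|$ of them meet $M$. Suppose that $e=ab$ lies in one which does not. Then
$$
x(G-e,M\cup\{a,b\})=x(G,M)-u\1_e .
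$$
Indeed, the right-hand side is feasible for the new instance, and adding $u\1_e$ to any vector feasible for the new instance gives one feasible for the old. So in the new instance $a$ and $b$ are marked, and are the two ends of a path component of $K$. An instance $(G',M')$ has at most $|M'|/2$ such pairs. The map $(G,M,e)\mapsto(G-e,M\cup\{a,b\},e)$ is injective, and the probability of the old instance is
$$
\frac p{1-p}\cdot\frac{(1-\sqrt p)^2}p\le2
$$
times that of the new one. The expected number of such edges $e$ is therefore at most $\E|M|$, and the claim follows.

For $u=1$, delete an edge from each cycle of $K$. This gives $\E[\nu-\lambda]\le3n\sqrt p$.

For $u=\frac12$, the graph $K$ has no closed trail of even length. Otherwise, adding $\pm\frac12$ alternately along it would give two feasible vectors with mean $x$, one of which is greater than $x$. It follows that a nontrivial component of $K$ with all degrees even is an odd cycle: an Euler tour that repeats a vertex splits into two closed trails, and these and the tour cannot all be odd. On such a cycle we round $x$ to integers, losing weight $\frac12$.

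Every other component decomposes into trails, with each vertex of odd degree ending exactly one trail and no other vertex ending any. Round alternately up and down along each trail, starting with up. No weight is lost. Loads change only at vertices of odd degree, where they were at most $\frac32$ and change by $\frac12$. Hence $\E[\nu^*-\nu]\le\frac32n\sqrt p$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:structure}}\label{sec:structure}

Let $\ell=\lceil21L^{10}\rceil$ and $z=\lfloor n^{0.1}\rfloor$. An absorber for $(a_i,b_i)$ can be built from these two vertices in steps, each adding a path or cycle of length at most $\ell$ through new vertices. First add $Q$. Then add a disjoint odd cycle, a path from $a_i$ to the cycle, and a path from $b_i$ to another vertex of the cycle. One of the two routes from $a_i$ to $b_i$ through the cycle has odd length, at most $3\ell$. Add its rungs one at a time. Allowing idle steps at the end, we may assume that there are exactly $2\ell$ steps.

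We use two kinds of families of subgraphs of $\G$.
\begin{itemize}
\item A member of $\mathcal J(t,u,w)$ is a vertex-disjoint union of partial absorbers with distinct indices, of which $u$ have had $t+1$ steps and $w$ have had $t$ steps.
\item A member of $\mathcal J'(u,w)$ consists of $u$ disjoint absorbers with distinct indices, built as above but without the unused arcs of the odd cycles, together with linking paths of length at most $\ell$ that join their long paths into $w$ disjoint paths.
\end{itemize}
There are at most $2n^3$ families. All members have maximum degree at most $4$, and have $O(m\ell^2)=O(s/L)$ vertices. Order each family arbitrarily. Its {\em first copy} in $G$ is its first member contained in $G$, if there is one.

\subsubsection{First copies do little damage}

Fix a family and a grid point $p$, and let $G=G_p$. Given that a member $J$ lies in $G$, the event that it is the first copy is decreasing in the remaining edges. The event that some vertex sends at least $j=\lceil1/c\rceil$ edges of $G-E(J)$ to $V(J)$ is increasing, and has probability at most $n(sp_+)^j\le n^{-7}$. Apply Harris's inequality, sum over $J$, and take a union bound over families and grid points. We find that whp, for every first copy $J$,
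\begin{equation}\label{eq:damage}
d_G(v,V(J))\le j+4\qquad\text{for all }v\in V.
\end{equation}
From now on we assume \eqref{eq:damage} and the event of Lemma~\ref{lem:typical}, and we suppose that $G$ is sound.

\subsubsection{Building the absorbers}

Let $J$ be a first copy and let $G'=G-V(J)-\SM$. Every vertex outside $\SM$ has at least $(\log n)/200$ neighbours in $G'$. For nonempty $S\subseteq V(G')$, let $S'$ be the set of all vertices of $G'$ adjacent to some vertex of $S$. If $|S|<n/L^4$ then $|S'|\ge100|S|$ by Lemma~\ref{lem:typical}(c). Otherwise, let $U$ be the set of vertices of $G$ with no neighbour in $S$. Soundness gives $|U|<n/L^4$ or $|U|<n-|S|-s/4$, and so
$$
|S'|\ge\min\{0.9n,\ |S|+s/8\}.
$$
Thus for each $t\ge\lfloor10L^{10}\rfloor$, the walks of length exactly $t$ from any vertex of $G'$ reach at least $0.9n$ vertices. It follows that $G'$ has diameter at most $\ell-2$ and contains an odd cycle of length at most $\ell$. In particular, any two vertices of $V(J)\setminus\SM$ are joined by a path of length at most $\ell$ with interior in $G'$.

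Suppose $G$ contains a member of $\mathcal J(t,u,w)$ with $w>z$. In the first copy, one of the $w$ partial absorbers avoids $\SM$, and we can perform its next step. So $G$ contains a member of $\mathcal J(t,u+1,w-1)$. Start from the edgeless member of $\mathcal J(0,0,m)$ and apply this repeatedly, discarding the last $z$ partial absorbers for each $t$. We obtain $u_0=m-2\ell z\ge m-n^{0.2}$ disjoint absorbers, and so a member of $\mathcal J'(u_0,u_0)$.

Similarly, if $w\ge z+2$, then two of the $w$ paths in the first copy of $\mathcal J'(u_0,w)$ avoid $\SM$ and can be linked. Hence $G$ contains a member of $\mathcal J'(u_0,z+1)$.

\subsubsection{Covering the remaining vertices}

Let $W$ be the vertex set of the first copy of $\mathcal J'(u_0,z+1)$, with $W=\emptyset$ for graphs that contain no copy. Deleting an edge of $G-W$ does not change $W$. By Lemma~\ref{lem:forest} and Markov's inequality,
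$$
\nu^*(G-W)-\lambda(G-W)\le n^{0.6}
$$
holds at all grid points, except with probability $O(L^{13}\cdot L\sqrt n/n^{0.6})=o(1)$.

Let $G''=G-W$, with $n''$ vertices. By the max-flow min-cut theorem, the bipartite double cover of $G''$ has a subgraph of maximum degree at most two with $2n''-\max_{S,U}\Psi_{G''}(S,U)$ edges. Projecting it to $G''$, with weight $\frac12$ for each edge, gives
$$
\nu^*(G'')\ge n''-\tfrac12\max_{S,U}\Psi_{G''}(S,U).
$$
If $|S|,|U|\ge n/L^4$ then $\Psi_{G''}(S,U)=\Psi_G(S,U)+2|W|<0$. Otherwise, say $|S|<n/L^4$. With $T=V(G'')\setminus U$,
$$
\Psi_{G''}(S,U)=\sum_{v\in S}\big(2-d_G(v,U)\big)-2|T|.
$$
By \eqref{eq:damage}, a vertex of $S\setminus\SM$ with a positive term has at least $(\log n)/200$ neighbours in $T$. There are at most $|T|$ such vertices by Lemma~\ref{lem:typical}(c). So $\Psi_{G''}(S,U)\le2z$.

We conclude that $G''$ is covered by at most $n^{0.6}+z$ disjoint paths. The set $W$ is covered by $z+1$ disjoint paths that contain all the long paths. Joining all these paths cyclically gives $C_0$. \qed

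\section{Barriers}\label{sec:barriers}

Throughout this section $p=p_-$. For a Poisson variable $\Po(t)$ of mean $t$, put
$$
f(t)=\Pr\{\Po(t)\le1\}=(1+t)e^{-t},\qquad g(t)=2\Pr\{\Po(t)\le2\}=h(t)+tf(t).
$$
Note that $h(t)=\E(2-\Po(t))_+$ and $h'=-f$, so $h$ is decreasing and convex. For $X\in[0,\infty)^V$ define
$$
Y_a=p\sum_{b\in N(a)}f(X_b),\qquad F(X)=\sum_{a\in V}h(Y_a)+\sum_{b\in V}g(X_b)-2n.
$$
Call $X$ {\em admissible} if $(1-1/L)n\le\sum_bg(X_b)\le2n-n/L^4$.

\begin{lemma}\label{lem:cavity}
If $F(X)\le-n/L^5$ for all admissible $X$, then whp $G_p$ has no barrier, and hence $\tau_H=\tau_2$ whp.
\end{lemma}

The last assertion follows from Theorem~\ref{thm:barrier}, since $p<p^*$ whp and adding edges creates no barrier. The functional $F$ is of the kind that the cavity method gives for matchings in sparse graphs \cite{KS,BLS}. The random perturbation used below adapts the pinning technique; see for example \cite{CEGHR}.

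Let $V_1,V_2$ be two copies of $V$. For a bipartite graph $K$ with classes contained in $V_1,V_2$ and integer vertex weights $\kappa$, define
$$
\val(S,U)=\kappa(S)+\kappa(U)-e_K(S,U),\qquad\Phi(K,\kappa)=\max_{S,U}\val(S,U),
$$
where $S$ ranges over subsets of the first class and $U$ over subsets of the second. Let $B(G)$ be the double cover of $G$, which has edges $a_1b_2$ and $b_1a_2$ for each $ab\in G$. Let $H$ be obtained by keeping each edge of $B(\G)$ independently with probability $p$.

Suppose that, along some sequence of $n$, the graph $G=G_p$ has a barrier with probability bounded away from zero. We first choose weights for which a barrier has larger value than the trivial pairs $(V_1,\emptyset)$ and $(\emptyset,V_2)$. We then pass from $B(G)$ to $H$, and show that an optimal pair in $H$ yields an admissible $X$ with $F(X)>-n/L^5$.

\subsection{Choosing the weights}\label{sec:tilt}

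Let $(S,U)$ be a barrier with $t=|S|\le|U|$. Then $|U|\ge n/2-s$, $|V\setminus U|\le2t$ and $e_G(S,U)\le3t$. We claim that whp every such barrier has a vertex $a\in V$ with $d_\G(a,U)\le d(a)/4$.

For given $t\ge n/L^4$ there are at most $(en/t)^{3t}\le n^{13ct}$ possible pairs. If a pair has no such vertex, then the expected number of edges of $G$ between $S$ and $U$ is at least $(t-|\LOW|)(\log n)/16$. By Chernoff's bound, at most $3t$ of them appear with probability at most $n^{-t/40}$. A union bound proves the claim.

Let $r=\lfloor n/L^9\rfloor$. Independently of $G$, choose a uniform $r$-subset $R$ of $V$, and a uniform $r$-subset $R_a$ of $N(a)$ for each $a$. Let $\kappa_a$ equal $2$ on $V_1$ and $2+\1_R-\1_{R_a}$ on $V_2$. For a barrier and a vertex $a$ as in the claim, the value of $(S,U)$ in $(B(G),\kappa_a)$ is whp
$$
2n+\Psi_G(S,U)+|R\cap U|-|R_a\cap U|\ge2n+r/5 .
$$
By averaging we can fix $a,R,R_a$, and so a weighting $\kappa_0$, such that $\Phi(B(G),\kappa_0)\ge2n+r/5$ with probability $\Omega(1/n)$. Changing the edges of $G$ at one vertex changes $\Phi$ by at most $6$. Azuma's inequality now gives
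\begin{equation}\label{eq:tilt}
\E\,\Phi(B(G),\kappa_0)\ge2n+r/6 .
\end{equation}
Here $1\le\kappa_0\le3$, $\kappa_0(V_1)=\kappa_0(V_2)=2n$, and $\kappa_0\ne2$ at no more than $2r$ vertices.

\subsection{Stability of optimal pairs}

Checking each edge separately shows that
\begin{equation}\label{eq:super}
\val(S\cap S',U\cup U')+\val(S\cup S',U\cap U')\ge\val(S,U)+\val(S',U').
\end{equation}
Let $S^-$ and $S^+$ be the intersection and the union of the sets $S$ in optimal pairs, and define $U^-,U^+$ likewise. By \eqref{eq:super}, both $(S^-,U^+)$ and $(S^+,U^-)$ are optimal. Uncrossing optimal pairs for two weightings in the same way shows that lowering weights on $V_1$ can only shrink $S^-$. Since all values are integers,
\begin{equation}\label{eq:drop}
\Phi(K,\kappa-\1_a)=\Phi(K,\kappa)-\1[a\in S^-]\qquad(a\in V_1).
\end{equation}

Let $\theta=n^{-1/4}$, and choose $\theta_1,\theta_2$ independently and uniformly in $[0,\theta]$. From now on, $\kappa$ is obtained from $\kappa_0$ by subtracting an independent $\Po(\theta_i)$ variable at each vertex of $V_i$. The expected total subtracted is $\theta n=o(r)$.

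Fix $K$. The conditional expectation of $|S^-|$ given $\theta_1$ is nonincreasing in $\theta_1$ and lies in $[0,n]$. So replacing $\theta_1$ by $\theta_1+t$ removes at most $nt/\theta$ vertices from $S^-$ on average. Letting $t\to0$ gives
\begin{equation}\label{eq:pairs}
\sum_{a\in V_1}\E|S^-(K,\kappa)\setminus S^-(K,\kappa-\1_a)|\le n/\theta .
\end{equation}
If $P$ contains each vertex of $V_1$ independently with probability at most $p$, then taking $t=2p$ gives
\begin{equation}\label{eq:stable}
\E|S^-(K,\kappa)\setminus S^-(K,\kappa-\1_P)|\le\zeta:=2np/\theta .
\end{equation}
We have $p\zeta\le2L^4n^{-3/4}$. All of this also holds with the two sides exchanged.

\subsection{From the double cover to $H$}

We show that
\begin{equation}\label{eq:compare}
\E\,\Phi(H,\kappa)\ge\E\,\Phi(B(G),\kappa)-4np/\theta .
\end{equation}
Call $ab\in E$ {\em bad} in $K$ if $b_1\in S^-(K,\kappa)\setminus S^-(K,\kappa-\1_{a_1})$ or $b_2\in U^-(K,\kappa)\setminus U^-(K,\kappa-\1_{a_2})$. By \eqref{eq:pairs}, the expected number of bad edges is at most $2n/\theta$.

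Suppose $K$ contains neither $a_1b_2$ nor $b_1a_2$. Let $\Delta_1,\Delta_2,\Delta_{12}$ be the decrease in $\Phi=\Phi(K,\kappa)$ on adding the first of these edges, the second, or both. We claim that
$$
\Delta_{12}\ge\Delta_1+\Delta_2-\1[ab\text{ is bad}].
$$
By monotonicity, the only case to check is $\Delta_1=\Delta_2=\Delta_{12}=1$. Then $a_1,b_1\in S^-$ and $a_2,b_2\in U^-$, and some pair $(S,U)$ of value $\Phi-1$ spans neither new edge. Suppose that $S\not\supseteq S^-$ and $U\not\supseteq U^-$. Applying \eqref{eq:super} to $(S,U)$ and $(S^-,U^+)$ produces two non-optimal pairs, so $\val(S,U)\le\Phi-2$, which is false. Hence $a_1,b_1\notin S$ or $a_2,b_2\notin U$. In the first case $(S,U)$ is optimal for $\kappa-\1_{a_1}$ by \eqref{eq:drop}, so $ab$ is bad. The second case is symmetric.

For $0\le t\le1$, form $H_t$ as follows. Independently for each $ab\in E$, with probability $t$ let its two lifts appear independently with probability $p$ each, and otherwise let them appear together with probability $p$. Then $H_0=B(G)$ and $H_1=H$ in distribution, and
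$$
\frac d{dt}\E\,\Phi(H_t,\kappa)=p(1-p)\sum_{ab\in E}\E[\Delta_{12}-\Delta_1-\Delta_2],
$$
where each term is computed in $H_t$ with the two lifts removed. The lifts are absent anyway with probability at least $1/2$, independently of everything else. So the sum is at least $-4n/\theta$, which proves \eqref{eq:compare}.

Combining \eqref{eq:tilt} and \eqref{eq:compare} gives $\E\,\Phi(H,\kappa_0)\ge2n+r/7$. Apply Azuma's inequality to $\Phi(H,\kappa_0)$, and Markov's inequality to the total weight subtracted. We get that whp
\begin{equation}\label{eq:large}
\Phi(H,\kappa)\ge2n+r/8 .
\end{equation}
From now on $S^\pm,U^\pm$ refer to $(H,\kappa)$. We claim that whp
\begin{equation}\label{eq:nontrivial}
n/2-r\le\max\{|S^+|,|U^+|\}\le n-n/L^4 .
\end{equation}
The lower bound is immediate from \eqref{eq:large}. For the upper bound, note that parts (b) and (c) of Lemma~\ref{lem:typical} hold for $H$, with the same proofs. If $T=V_2\setminus U$ has fewer than $n/L^4$ vertices, then these give
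$$
\val(S,U)-2n\le\sum_{a\in S}\big(3-d_H(a,U)\big)-|T|\le3n^{0.1}+\frac{3|T|}{100}-|T|<r/8 .
$$
So $(S,U)$ is not optimal. The same argument applies to the other side.

\subsection{The value of an optimal pair}

For $b\in V_2$, let $P_b$ be its neighbourhood in $H$, which is independent of $(H-b,\kappa)$. Put
$$
S_b=S^-(H-b,\kappa),\qquad D_b=|P_b\cap S_b|,\qquad X_b=p|N(b)\cap S^-|,
$$
where $N(b)$ is now the neighbourhood in $B(\G)$. The best pair with $b\notin U$ has value $\Phi(H-b,\kappa)$, and the best pair with $b\in U$ has value $\kappa(b)+\Phi(H-b,\kappa-\1_{P_b})$. It follows that $S^-$ is either $S_b$ or its subset $S^-(H-b,\kappa-\1_{P_b})$. By \eqref{eq:stable},
\begin{equation}\label{eq:leave}
\E|S_b\setminus S^-|\le\zeta .
\end{equation}

Call $b$ {\em regular} if $\kappa(b)=2$ and every $a\in P_b\cap S_b$ lies in $S^-(H-b,\kappa-\1_{P_b\setminus\{a\}})$. The event $a\in P_b$ is independent of $P_b\setminus\{a\}$. So by monotonicity and \eqref{eq:stable}, the second condition fails with probability at most $p\zeta$. For regular $b$, lower the weights on $P_b$ one at a time. By monotonicity, each $a\in P_b$ belongs to the current set $S^-$ at its turn exactly when $a\in S_b$. Thus \eqref{eq:drop} gives $\Phi(H-b,\kappa-\1_{P_b})=\Phi(H-b,\kappa)-D_b$, and so
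\begin{equation}\label{eq:local}
\begin{gathered}
\Phi(H,\kappa)=\Phi(H-b,\kappa)+(2-D_b)_+,\\
b\in U^-\iff D_b\le1,\qquad b\in U^+\iff D_b\le2 .
\end{gathered}
\end{equation}
For $a\in V_1$, define $D_a$, $X_a=p|N(a)\cap U^-|$ and regularity symmetrically. The number $I$ of irregular vertices has $\E I=O(r)$.

Let $a\in S^-$ be regular. By the analogue of \eqref{eq:local}, adding $a$ to the pair $(S^+,U^-)$ of $H-a$ gives an optimal pair of $H$. Hence $U^-(H-a,\kappa)\subseteq U^+$, and $d_H(a,U^+)\ge D_a$. Evaluating the optimal pair $(S^-,U^+)$, we get
\begin{equation}\label{eq:value}
\Phi(H,\kappa)\le2|U^+|+\sum_{a\in V_1}(2-D_a)_++3I .
\end{equation}

Next, for $\chi:\mathbb Z_{\ge0}\to[0,2]$ write $\hat\chi(t)=\E\chi(\Po(t))$. We claim that for every fixed $A\subseteq V_2$, uniformly in $A$,
\begin{equation}\label{eq:lln}
\E\Big|\sum_{b\in A}\big(\chi(D_b)-\hat\chi(X_b)\big)\Big|=o(r).
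\end{equation}
Given $(H-b,\kappa)$, the variable $D_b$ is binomial, and is within total variation distance $np^2$ of $\Po(p|N(b)\cap S_b|)$. The function $\hat\chi$ is $2$-Lipschitz. So by \eqref{eq:leave}, at a total cost of $O(n^2p^2+np\zeta)$ we may replace the summands by
$$
\xi_b=\chi(D_b)-\E[\chi(D_b)\mid H-b,\kappa].
$$
For $b'\ne b$, define $\xi_b'$ in the same way with $S^-(H-b-b',\kappa)$ in place of $S_b$. Applying \eqref{eq:leave} in $H-b$ gives $\E|\xi_b-\xi_b'|\le4p\zeta$. As $\xi_b'$ is a function of $(H-b',\kappa)$, we have $\E[\xi_b'\xi_{b'}]=0$. Therefore $\E(\sum_{b\in A}\xi_b)^2\le4n+8n^2p\zeta=o(r^2)$, which proves \eqref{eq:lln}.

Apply \eqref{eq:local}, \eqref{eq:lln} and the analogue of \eqref{eq:lln} for $V_1$. Each of the differences
$$
2|U^+|-\sum_{b\in V_2}g(X_b),\qquad|N(a)\cap U^-|-\sum_{b\in N(a)}f(X_b),\qquad\sum_{a\in V_1}\big((2-D_a)_+-h(X_a)\big)
$$
has expected absolute value $O(r)$. Let $X=(X_b)_{b\in V_2}$. The second estimate gives
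$$
\E\sum_{a\in V_1}|h(X_a)-h(Y_a)|=O(npr)=O(n/L^7).
$$
So by \eqref{eq:value} and Markov's inequality, whp
$$
\Big|2|U^+|-\sum_bg(X_b)\Big|\le n/L^6\qquad\text{and}\qquad\Phi(H,\kappa)-2n\le F(X)+n/L^6 .
$$
The same holds for $S^+$ and the vector $(X_a)_{a\in V_1}$. By \eqref{eq:nontrivial} one of the two vectors is admissible, and by \eqref{eq:large} it has $F\ge-n/L^6$. This contradiction proves Lemma~\ref{lem:cavity}. \qed

\section{Proofs of Theorems \ref{thm:closure}, \ref{thm:posa} and \ref{thm:res}}\label{sec:apps}

We check the hypothesis of Lemma~\ref{lem:cavity}, and give the constructions in Section~\ref{sec:sharp}. Until then $p=p_-$ and $X$ is admissible. Label the vertices $1,\dots,n$ so that $X_1\ge\dots\ge X_n$. Then $y_j=f(X_j)$ and $g(X_j)$ are nondecreasing in $j$.

We have $h(t)\le2e^{-t/2}$, and $g^2\le K_0f$ for an absolute constant $K_0$. By admissibility and Cauchy--Schwarz,
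\begin{equation}\label{eq:mass}
\sum_{j>k}y_j\ge\frac n{4K_0}\qquad\text{for all }k\le n/2 .
\end{equation}

\begin{lemma}\label{lem:easy}
Let $\eta>0$, and let $c$ be sufficiently small in terms of $\eta$.
\begin{enumerate}[(a)]
\item The vertices of degree at least $(1/2+\eta)n$ contribute at most $n/L^5$ to $\sum_ah(Y_a)$.
\item If $p<(2-8\eta)\log n/n$, then $F(X)\le-n/L^5$.
\item If all vertices outside $\LOW$ have degree at least $2k$, where $k\ge1$, then $F(X)\le-n/L^5$ or
\begin{equation}\label{eq:reduced}
F(X)\le\sum_ah(Y_a)+\sum_{l>k}\big(g(X_l)-2\big)-(2-\eta)k .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex $a$ as in (a) has $\sum_{b\in N(a)}g(X_b)\ge\eta n$. So $Y_a\ge p\eta^2n/K_0\ge\eta^2\log n/(2K_0)$, which gives (a).

Admissibility gives $F(X)\le\sum_ah(Y_a)-n/L^4$. So $F(X)\le-n/L^5$ whenever this sum is $O(n/L^5)$. In (b), the definition of $p_-$ shows that at most $Ln^{1-2\eta}$ vertices have degree below $(1/2+\eta)n$, and (a) handles the others.

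In (c), inequality \eqref{eq:reduced} holds if $g(X_k)\le\eta$. Otherwise $y_j\ge\eta^2/K_0$ for all $j\ge k$. Then $Y_a\ge\eta^2\log n/(4K_0)$ for every $a\notin\LOW$, and the sum is again $O(n/L^5)$.
\end{proof}

The constant $\gamma$ enters through the following inequality.

\begin{lemma}\label{lem:area}
Let $\rho>0$ and $Q_l=\rho\sum_{k<j\le l}y_j$. Then $\sum_{l>k}\big(h(Q_l)+g(X_l)-2\big)\le2\gamma/\rho$.
\end{lemma}

\begin{proof}
By convexity, $h(u)\ge h(X_l)-f(X_l)(u-X_l)=g(X_l)-uy_l$ for all $u\ge0$. Taking $u=\varphi(Q_l)$ gives
$$
h(Q_l)+g(X_l)-2\le\varphi(Q_l)y_l=\varphi(Q_l)(Q_l-Q_{l-1})/\rho .
$$
As $\varphi$ is decreasing, the sum is at most $\rho^{-1}\int_0^\infty\varphi$.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $k\le n/2$, and let $\mu$ be nondecreasing with $\mu(0)=0$. Suppose that whenever $|S|,|U|\le n-k$ and $x:=|S|+|U|-n+k\ge1$, some vertex of one of $S,U$ has at least $\mu(x)$ neighbours in the other in $\G$. Put
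$$
T_l=p\sum_{k<j\le l}\big(\mu(l-j+1)-\mu(l-j)\big)y_j,\qquad\bar T=\frac1n\sum_{l>k}T_l .
$$
Then $\sum_ah(Y_a)\le\sum_{l>k}h(T_l)+kh(\bar T)$.
\end{lemma}

\begin{proof}
Such sets have $|S|,|U|\ge x$. Removing vertices one at a time shows that $e_\G(S,U)\ge\mu(1)+\dots+\mu(x)$. Let $Y_{(1)}\le\dots\le Y_{(n)}$ be the values $Y_a$ in increasing order, and let $S$ carry the first $i\le n-k$ of them. Apply the edge bound to $U=\{j,\dots,n\}$ for each $j>k$. Summation by parts gives
$$
Y_{(1)}+\dots+Y_{(i)}\ge p\sum_{k<j\le i+k}\mu(i+k+1-j)y_j=T_{k+1}+\dots+T_{k+i}.
$$
By convexity $h(T_{k+i})\ge h(Y_{(i)})+f(Y_{(i)})(Y_{(i)}-T_{k+i})$, and $f(Y_{(i)})$ is positive and nonincreasing in $i$. A second summation by parts gives $\sum_{i\le n-k}h(Y_{(i)})\le\sum_{l>k}h(T_l)$. Each of the other $k$ values is at least the mean of the first $n-k$, and so at least $\bar T$.
\end{proof}

\subsection{Complete closure}

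We prove Theorem~\ref{thm:closure}(a). A vertex at which the closure adds an edge must start with degree at least $k+2$. So $\delta(\G)\ge n/L$ for every constant $c$. Choose $\eta$ small in terms of $\e$, and then choose $c$ as in Lemma~\ref{lem:easy}. By part (b) of that lemma we may assume $p\ge(2-8\eta)\log n/n$. We may then lower $k$ to $\lfloor(2\gamma+\e)/p\rfloor$, and by part (c) we may assume \eqref{eq:reduced}.

We claim that Lemma~\ref{lem:profile} applies with $\mu(x)=(x-1)/2$ for $x\ge1$. If all pairs of distinct vertices in $S\times U$ are adjacent, this is clear. Otherwise, let $vu$ be the first edge with $v\in S$ and $u\in U$ added in forming the closure. Just before it is added, the degree of $v$ is at most $n-|U|+d_\G(v,U)$ and that of $u$ is at most $n-|S|+d_\G(u,S)$. These sum to at least $n+k$, so $d_\G(v,U)+d_\G(u,S)\ge x$, as needed.

Thus $T_l=Q_{l-1}$, where $Q_l$ is as in Lemma~\ref{lem:area} with $\rho=p/2$. By \eqref{eq:mass} and $y_j\le1$ we have $\bar T=\Omega(np)\to\infty$. Combining \eqref{eq:reduced} with Lemmas~\ref{lem:area} and~\ref{lem:profile},
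$$
F(X)\le2+\frac{4\gamma}p-(2-\eta-o(1))k\le-\frac\e p\le-\frac n{L^5}.
$$

\subsection{P\'osa's condition}

In Theorem~\ref{thm:posa} we again have $\delta(\G)\ge n/L$ for every constant $c$. Choose $\eta<\beta-1/2$ small in terms of $\e$, and then choose $c$. As above, we may assume $p\ge(2-8\eta)\log n/n$, lower $k$ to $\lfloor(\gamma+\e)/p\rfloor$, and assume \eqref{eq:reduced}.

If the vertex $a$ with the $i$th smallest degree has $d(a)<\beta n$, then $d(a)\ge i+k$. So $Y_a\ge Q_{i+k}$, where now $\rho=p$. Lemma~\ref{lem:easy}(a) handles the other vertices. By Lemma~\ref{lem:area},
$$
F(X)\le\frac n{L^5}+\frac{2\gamma}p-(2-\eta)k\le-\frac\e p\le-\frac n{L^5}.
$$

\subsection{Resilient hosts}

For Theorem~\ref{thm:res}, take $\eta=1/2$, a corresponding $c$, and $C\ge1/c$ large. Resilience implies $\delta(\G)\ge2k$. The hypothesis then gives $\log(n/k)\le(\log n)/C$, so $k\ge n/L$. By \eqref{eq:pminus},
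$$
\Lambda:=pk/2\ge(C/4)\log(n/k)\ge(C/4)\log2 .
$$
We may assume \eqref{eq:reduced}.

Lemma~\ref{lem:profile} applies with $\mu(x)=k/2$ for $x\ge1$. Indeed, if $S,U$ violate its hypothesis, then the edges between them form a graph of maximum degree at most $k$. Delete these edges. The set $R=V\setminus(S\cup U)$ has $|R|<|S\cap U|+k$; delete $\min\{k,|R|\}$ of its vertices. If $S\cap U=\emptyset$, the remaining graph is disconnected. If not, $S\cap U$ is an independent set with fewer than $|S\cap U|$ neighbours. Either outcome contradicts resilience.

Thus $T_l=\Lambda y_l$, and $\bar T\ge\Lambda/(4K_0)$ by \eqref{eq:mass}. For large $\Lambda$ and all $t\ge0$,
$$
h(\Lambda f(t))+g(t)-2\le e^{-\Lambda/30}.
$$
For $t\le4$ the left-hand side is at most $h(\Lambda f(4))$, and for $t\ge\Lambda/2-2$ it is at most $g(\Lambda/2-2)$. In between it is nonpositive, because $g(t)\le\min\{1/2,(2+t)f(t)\}$ there and $2-h(u)\ge\min\{1,u\}/2$ for all $u\ge0$. Hence for large $C$,
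$$
F(X)\le ne^{-\Lambda/30}+kh\big(\Lambda/(4K_0)\big)-3k/2\le-k\le-n/L^5 .
$$

\subsection{Sharpness}\label{sec:sharp}

The {\em half graph} with sides of size $w$ has vertices $a_1,\dots,a_w,b_1,\dots,b_w$, and edges $a_ib_j$ for $j\le i$.

\begin{lemma}\label{lem:half}
For each $\eta>0$ there is a constant $W$ with the following property. Let $p\to0$ and $w=\lfloor W/p\rfloor$, and keep each edge of the half graph independently with probability $p$. Then whp every subgraph of the resulting graph with maximum degree at most two has at most $2w-(2\gamma-\eta)/p$ edges.
\end{lemma}

\begin{proof}
For any sets $S,U$ on the two sides, such a subgraph has at most $4w-(2|S|+2|U|-e(S,U))$ edges. We choose $S,U$ by passing messages along the retained edges. Let $D_v^t$ be the sum of the messages with index $t$ sent to $v$, and put
$$
m^0_{a\to b}=0,\qquad m^t_{b\to a}=\1[D_b^t-m^t_{a\to b}\le1],\qquad m^{t+1}_{a\to b}=\1[D_a^t-m^t_{b\to a}\le1].
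$$
By induction, $m^t_{a\to b}$ is nondecreasing in $t$. Let $S=\{a:D_a^t\le2\}$ and $U=\{b:D_b^{t+1}\le1\}$. An edge $ab$ between $S$ and $U$ has $m^t_{b\to a}=1$, and hence $m^{t+1}_{a\to b}=1$. Therefore
\begin{equation}\label{eq:messages}
2|S|+2|U|-e(S,U)\ge2|S|+\sum_b(2-D_b^{t+1})_+ .
\end{equation}

Place $a_i$ and $b_i$ at $ip\in[0,W]$. As $p\to0$, neighbourhoods of bounded depth converge to Poisson trees, and those of two random vertices are asymptotically independent. In these trees the children of an $a$-vertex at $u$ form a rate one Poisson process on $[0,u]$, and those of a $b$-vertex at $u$ form one on $[u,W]$. So for vertices at $u$, the variables $D_a^t$ and $D_b^t$ converge to $\Po(Y_t(u))$ and $\Po(X_t(u))$, where
$$
X_0=0,\qquad Y_t(u)=\int_0^uf(X_t),\qquad X_{t+1}(u)=\int_u^Wf(Y_t).
$$
For fixed $W$ and $t$, it follows that $p$ times the right-hand side of \eqref{eq:messages} tends in probability to $\int_0^W(g(Y_t)+h(X_{t+1}))$.

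As $t\to\infty$, these functions converge monotonically to a solution of
$$
Y'=f(X),\qquad X'=-f(Y),\qquad Y(0)=X(W)=0.
$$
The sum $h(X)+h(Y)$ has derivative zero. So it is identically $2+h(X(0))$, and $Y(W)=X(0)$. Hence
$$
\int_0^W\big(g(Y)+h(X)\big)\ge2W+\int_0^WYf(Y)=2W+\int_0^{X(0)}Y\,dX .
$$
Since $X(0)\ge Wf(Y(W))=Wf(X(0))$, we have $X(0)\to\infty$ as $W\to\infty$. So $Y$, as a function of $X$, tends pointwise to $\varphi$. By Fatou's lemma the last integral exceeds $2\gamma-\eta/2$ for large $W$. Fix such a $W$, and then a large $t$.
\end{proof}

Our three constructions have the same form. The vertex set is $A_0\cup A_1\cup B_0\cup B_1$, with $|A_1|=|B_1|$. The set $A=A_0\cup A_1$ is independent, $B=B_0\cup B_1$ is a clique, and $A$ is completely joined to $B_0$. All other edges run between $A_1$ and $B_1$. A Hamilton cycle has $2|A|$ edges at $A$, of which at most $2|B_0|$ meet $B_0$. So the number of its edges between $A_1$ and $B_1$ is at least
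\begin{equation}\label{eq:need}
2|A_1|-2(|B_0|-|A_0|).
\end{equation}

\subsubsection{Theorem \ref{thm:closure}(b)}

We may take $k=\lfloor(\gamma-\e)n/\log n\rfloor$. Let $p=(2+\eta)\log n/n$ with $\eta$ small, and let $w$ be as in Lemma~\ref{lem:half}. Take $A_1=\{a_1,\dots,a_{2w}\}$, $B_1=\{b_1,\dots,b_{2w}\}$ and $|B_0|-|A_0|\in\{k+1,k+2\}$. Join $a_i$ to $b_j$ when $j\le i$ and $i-j$ is even. These edges form two disjoint half graphs with sides of size $w$.

To see that the closure is complete, add the missing pairs $a_ib_j$ in decreasing order of $i-j$. At the turn of $a_ib_j$, its ends have together at least
$$
(j-1)+(2w-i)+(i-j+1)_+\ge2w
$$
edges between $A_1$ and $B_1$. Their degree sum is then at least $|B_0|+|B|-1+2w\ge n+k$. The same bound next applies to all pairs in $A_0\times B_1$. After that, each pair inside $A$ has degree sum at least $2|B|\ge n+k$.

The minimum degree is $(1/2-o(1))n$, so $\delta(G_p)\ge2$ whp. By \eqref{eq:need} and Lemma~\ref{lem:half}, whp $G_p$ can be Hamiltonian only if $k+2\ge(2\gamma-\eta)/p$. This fails when $\eta$ is small.

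\subsubsection{Theorem \ref{thm:posa}}

Let $k=\lfloor(\gamma/2-\e)n/\log n\rfloor$, and use the same construction with a single half graph between $A_1$ and $B_1$. The vertices of $A_0$ have degree $|B_0|$. Those of $A_1$ have degrees $|B_0|+i$ and those of $B_1$ have degrees $|B|-1+i$, for $1\le i\le w$. Those of $B_0$ have degree $n-1$. So $d_i\ge\min\{i+k,\beta n\}$ for all $i$. Hamiltonicity of $G_p$ now whp requires $2(k+2)\ge(2\gamma-\eta)/p$, which again fails.

\subsubsection{Theorem \ref{thm:res}}

Let $k=\lfloor n\log\log n/(100\log n)\rfloor$. Take all four parts of size $(1/4+o(1))n$, with $|B_0|-|A_0|\in\{10k,10k+1\}$. Between $A_1$ and $B_1$ place $t=O(\log n)$ disjoint copies of $K_{10k,10k}$ covering both sets. For $p=5\log n/n$ we have $\delta(G_p)\ge2$ whp. Also, whp $(1/4+o(1))n/\sqrt{\log n}$ vertices of $A_1$ have no neighbour in $B_1$. This is more than $10k+1$, so by \eqref{eq:need} the graph $G_p$ is not Hamiltonian.

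It remains to check that $\G$ is $k$-resilient. After the deletions, set aside at most $k$ vertices in total so that each copy of $K_{10k,10k}$ is balanced. In each balanced copy, every vertex is adjacent to more than half of the opposite side. So the copy has a Hamilton path, by the theorem of Moon and Moser \cite{MM}. Replace each of these $t$ paths by a single edge joining its ends, and restore the vertices set aside. The resulting graph has $n'\le2|B_0|-9k+2t$ vertices and minimum degree at least $|B_0|-2k-1\ge(n'+t)/2$. By a theorem of P\'osa \cite{Posa2}, in a graph with $n'$ vertices and minimum degree at least $(n'+t)/2$, every matching of $t$ edges lies in a Hamilton cycle. Expanding the $t$ edges back into paths completes the proof. \qed

\end{document}
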